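\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\lm}{\lambda}
\newcommand{\Sn}{\mathfrak{S}_n}
\begin{document}
\title{Computing Super Matrix Invariants from Frobenius's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{B} Berele expressed the multiplicities $m_\lm$ of super matrix invariants, for large~$\lm$, as inner products involving hook Schur functions. Here we derive this theorem from Frobenius's character formula and the involution~$\omega$. We need neither the factorization theorem nor any bound on Kronecker products. The argument also avoids a lemma of \cite{B} which fails for some large~$\lm$.
\end{abstract}

\section*{Introduction}

Formanek \cite{F} showed that the invariants of $k\times k$ matrices can be counted either with symmetric group characters or with inner products of Schur functions. Berele carried the first method over to the superalgebra $M_{k,\ell}$ in \cite{B88}, and the second in \cite{B}. The two graded problems are as follows.

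\begin{description}
\item[Problem 1] Let $H(k,\ell)$ be the set of partitions $\mu$ with $\mu_{k+1}\le\ell$. For partitions $\lm,\mu,\nu$ of $n$, let $\gamma^\lm_{\mu,\nu}$ be the multiplicity of the irreducible $\Sn$-character $\chi^\lm$ in $\chi^\mu\otimes\chi^\nu$. Evaluate
$$m_\lm=\sum_{\mu\in H(k,\ell),\ \mu\vdash n}\gamma^\lm_{\mu,\mu}.$$
These numbers are the coefficients of the Schur functions in the Poincar\'e series of the invariants of $M_{k,\ell}$.

\item[Problem 2] Let $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_\ell\}$, and form the multisets $Z_0=XX^{-1}\cup YY^{-1}$ and $Z_1=XY^{-1}\cup YX^{-1}$, of sizes $k^2+\ell^2$ and $2k\ell$. With $HS_\lm$ the hook Schur function, put
$$G_\lm=\prod_{z\in Z_1}(1+z)^{-1}\,HS_\lm(Z_0;Z_1).$$
Evaluate
\begin{equation}\label{eq:int}
\langle G_\lm,1\rangle=\frac1{k!\,\ell!\,(2\pi i)^{k+\ell}}\oint \Delta(X)\Delta(Y)\,G_\lm\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dy_\ell}{y_\ell},
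\end{equation}
where $\Delta(X)=\prod_{i\ne j}(1-x_i/x_j)$ and every variable runs over the unit circle.
\end{description}

Following \cite{B}, call $\lm$ \emph{large} if, among the pairs $(a,b)$ with $0\le a\le k$ and $0\le b\le \ell$, we have $\lm\in H(a^2+b^2,2ab)$ exactly when $(a,b)=(k,\ell)$. The main theorem of \cite{B} (Theorem~1.8, in the form given in Notation~1.9 there) is that
\begin{equation}\label{eq:main}
m_\lm=\langle G_\lm,1\rangle\qquad\text{for every large }\lm .
\end{equation}

The proof in \cite{B} rests on three quoted results: the factorization theorem of Berele and Regev \cite{BReg}, their theorem on the hook containing the constituents of $\chi^\mu\otimes\chi^\nu$, and an identity of Rosas \cite{Ro}. It also passes through a lemma which does not hold for all large $\lm$, as we show in Section~\ref{sec:31}. Another route would be to specialize the orthogonality theorem for super-Jack polynomials of Atai, Halln\"as and Langmann \cite[Theorem 3.1]{AHL}. Their proof uses the commuting differential operators of a deformed Calogero--Moser--Sutherland system, followed by a separate computation of norms.

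Our aim is to prove \eqref{eq:main} without any of these results. Frobenius's formula gives a character value as a coefficient of an alternating polynomial. Applying $\omega$ to all but $k$ of the variables makes it a coefficient of a rational function of $X$ and $Y$. This function has one expansion with no negative powers of the $y$'s, and another with no negative powers of the $x$'s. The integral pairs the two expansions, so only monomials with no negative powers at all contribute, and their coefficients are the character values we want.

Several ingredients come from earlier work. Dividing by $\prod(x_i+y_j)$ before taking the inner product is Berele's idea, and the one-line identity \eqref{eq:mult} below is a case of the one underlying Rosas's. Lemma~\ref{lem:coef} is close to the determinantal formula of Moens and Van der Jeugt \cite{MV} and can be read as a case of the boson--fermion correspondence, so we do not claim its statement as new. Circles of two different radii are used in \cite{AHL} and by Budzik \cite{Bu}, and equation \eqref{eq:pars} amounts to the Schur case of the theorem of \cite{AHL}. Finally, formula \eqref{eq:all}, which we meet on the way and which holds for every $\lm$, was conjectured in \cite{Bu} in terms of Poincar\'e series. Budzik and Gaiotto \cite[\S5.2]{BG} report that it has since been proved, in their reference~[143]. We claim no priority for that formula. We have not seen that proof, and so our comparison is with \cite{B} and \cite{AHL}.

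\section{Computation of Coefficients}

\begin{nota}
For $W=\{w_1,\ldots,w_N\}$ put $V(W)=\prod_{i<j}(w_i-w_j)$ and $\delta_N=(N-1,\ldots,1,0)$. In $X\cup W$ the $x$'s are listed first. We write $S_\mu$ for the Schur function, $\mu'$ for the conjugate of $\mu$, and $f_\mu$ for the coefficient of $S_\mu$ in a symmetric function $f$. For $\sigma\in\Sn$, let $p_\sigma$ be the product of the power sums $p_r$ over the cycle lengths $r$ of $\sigma$.
\end{nota}

We quote three classical facts; see I.2, I.3 and I.7 of \cite{mac}. The first is just the definition of $S_\mu$ as a ratio of alternants.

\begin{thm}\label{th:class}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mu$ has at most $N=|W|$ parts, then $f_\mu$ is the coefficient of $w^{\mu+\delta_N}$ in $V(W)f(W)$.
\item[(b)] The ring involution $\omega$ defined by $\omega p_r=(-1)^{r-1}p_r$ sends $S_\mu$ to $S_{\mu'}$. In particular it sends $\prod_w(1-tw)$ to $\prod_w(1+tw)^{-1}$.
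\item[(c)] {\rm(Frobenius)} $p_\sigma=\sum_{\mu\vdash n}\chi^\mu(\sigma)S_\mu$ and $S_\lm=\frac1{n!}\sum_{\sigma\in\Sn}\chi^\lm(\sigma)p_\sigma$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $f\mapsto f(A;B)$ be the ring homomorphism with
$$p_r(A;B)=p_r(A)+(-1)^{r-1}p_r(B).$$
In other words, $f(A;B)$ comes from $f(A\cup B)$ by applying $\omega$ in the variables~$B$. Note that $f(A;B)=(\omega f)(B;A)$. The hook Schur function is
$$HS_\lm(A;B)=S_\lm(A;B)=\sum_{\tau\subseteq\lm} S_\tau(A)S_{\lm'/\tau'}(B),$$
where the last equality is from I.5 of \cite{mac}.
\end{defn}

If $\lm_{|A|+1}>|B|$, then in each term of this sum either $\tau$ has more than $|A|$ rows or $\lm'/\tau'$ has a column longer than $|B|$. Hence
\begin{equation}\label{eq:hook}
HS_\lm(A;B)=0\qquad\text{if }\lm\notin H(|A|,|B|).
\end{equation}

\begin{defn}
A partition $\mu\in H(k,\ell)$ is \emph{typical} if it contains the rectangle $(\ell^k)$. Equivalently,
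\begin{equation}\label{eq:mu}
\mu=(\alpha_1+\ell,\ldots,\alpha_k+\ell,\beta'_1,\beta'_2,\ldots)
\end{equation}
for unique partitions $\alpha$ and $\beta$, with at most $k$ and at most $\ell$ parts respectively.
\end{defn}

\begin{defn}
For a symmetric function $f$, put
$$F_f(X,Y)=\frac{V(X)V(Y)f(X;Y)}{\prod_{i,j}(x_i+y_j)}.$$
Let $F_f^+$ be the Laurent series obtained by expanding each $(x_i+y_j)^{-1}$ in powers of $y_j/x_i$, and let $F_f^-$ be the one obtained by expanding in powers of $x_i/y_j$.
\end{defn}

Both series are alternating in $X$ and in $Y$. No $y_j$ has a negative exponent in $F_f^+$, and no $x_i$ has a negative exponent in $F_f^-$.

\begin{lem}\label{lem:coef}
With $\mu,\alpha,\beta$ as in \eqref{eq:mu}, the coefficient of $x^{\alpha+\delta_k}y^{\beta+\delta_\ell}$ equals $f_\mu$ in both $F_f^+$ and $F_f^-$.
\end{lem}

\begin{proof}
Let $d=x_1\cdots x_k$ and
$$g(W)=V(X)\,f(X\cup W)\prod_{i=1}^k\prod_{w\in W}(1-w/x_i).$$
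We view $g$ as a formal series of symmetric functions of $W$, with coefficients that are Laurent polynomials in $X$. Take $|W|=N\ge\beta_1$. By the definition of $V$ and by Theorem~\ref{th:class}(b), respectively,
\begin{align*}
V(W)\,g(W)&=d^{-N}\,V(X\cup W)f(X\cup W),\\
V(Y)\,(\omega g)(Y)&=d^{\ell}\,F_f^+ .
\end{align*}
By Theorem~\ref{th:class}(a) and (b), the coefficient of $w^{\beta'+\delta_N}$ in the first line equals that of $y^{\beta+\delta_\ell}$ in the second, since each is the coefficient of $S_{\beta'}$ in $g$.

In this Laurent polynomial in $X$, take the coefficient of $d^\ell x^{\alpha+\delta_k}$. The second line gives the required coefficient of $F_f^+$. The first gives the coefficient of $d^{N+\ell}x^{\alpha+\delta_k}w^{\beta'+\delta_N}$ in $V(X\cup W)f(X\cup W)$. This monomial has exponent $\mu+\delta_{k+N}$, so its coefficient is $f_\mu$.

Exchanging $(X,k,\alpha)$ with $(Y,\ell,\beta)$ and $f$ with $\omega f$ turns $F^+_f$ into $F^-_f$ and $\mu$ into $\mu'$. So the coefficient in $F_f^-$ is $(\omega f)_{\mu'}=f_\mu$.
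\end{proof}

\section{Computation of Multiplicities}

\begin{defn}
Let $m'_\lm(k,\ell)$ be the right side of \eqref{eq:int}, with the integral taken instead over the torus $|x_i|=1$, $|y_j|=\frac12$. It is defined for every $\lm$.
\end{defn}

\begin{lem}\label{lem:typ}
For every $\lm\vdash n$ we have $m'_\lm(k,\ell)=\sum\gamma^\lm_{\mu,\mu}$, summed over the typical $\mu\in H(k,\ell)$ of size $n$.
\end{lem}

\begin{proof}
Multiplying out the right side shows that
\begin{equation}\label{eq:mult}
p_r(Z_0;Z_1)=p_r(X;Y)\,p_r(X^{-1};Y^{-1}).
\end{equation}
Likewise $\Delta(X)=V(X)V(X^{-1})$ and $\prod_{z\in Z_1}(1+z)=\prod_{i,j}(x_i+y_j)(x_i^{-1}+y_j^{-1})$. So, writing $F_\sigma$ for $F_{p_\sigma}$, Theorem~\ref{th:class}(c) gives
$$\Delta(X)\Delta(Y)G_\lm=\frac1{n!}\sum_{\sigma\in\Sn}\chi^\lm(\sigma)\,F_\sigma(X,Y)\,F_\sigma(X^{-1},Y^{-1}).$$

On our torus the last two factors are given by the absolutely convergent series $F_\sigma^+(X,Y)$ and $F_\sigma^-(X^{-1},Y^{-1})$. The mean value of their product is therefore $\sum c^+_{a,b}c^-_{a,b}$, where $c^\pm_{a,b}$ is the coefficient of $x^ay^b$ in $F_\sigma^\pm$. Now $c^+_{a,b}=0$ if $b$ has a negative entry, and $c^-_{a,b}=0$ if $a$ has one. Since both series are alternating, the sum is $k!\,\ell!$ times its part with $a$ and $b$ non-negative and strictly decreasing. These exponents are the $a=\alpha+\delta_k$ and $b=\beta+\delta_\ell$ of Lemma~\ref{lem:coef}, and so
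\begin{equation}\label{eq:pars}
\frac1{k!\,\ell!}\sum_{a,b} c^+_{a,b}c^-_{a,b}=\sum_{\mu\vdash n\text{ typical}}\chi^\mu(\sigma)^2 .
\end{equation}
The lemma follows because $\frac1{n!}\sum_\sigma\chi^\lm(\sigma)\chi^\mu(\sigma)^2=\gamma^\lm_{\mu,\mu}$.
\end{proof}

The denominator of $G_\lm$ has zeros on the unit torus. The next lemma is needed only to show that they are harmless.

\begin{lem}\label{lem:poly}
If $\lm$ is large, then $G_\lm$ is a Laurent polynomial.
\end{lem}

\begin{proof}
There is no denominator if $k\ell=0$, so by symmetry assume $k\ge\ell\ge1$. Up to a monomial, the denominator is the product of the coprime factors $(x_i+y_j)^2$. By symmetry again, it is enough to show that $HS_\lm(Z_0;Z_1)$ and its derivative in $x_k$ vanish when $x_k=-y_\ell$.

If $k=\ell=1$, both factors in \eqref{eq:mult} vanish there. This suffices, since $\lm$ is not empty and so $S_\lm$ is a polynomial in the $p_r$ without constant term.

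Let $k\ge2$, and put $s=(k-1)^2+(\ell-1)^2$ and $t=2(k-1)(\ell-1)$. Since $(k-1)^2+\ell^2>s$ and $2(k-1)\ell>t$, largeness gives $\lm\notin H(s+1,t+1)$. At a point with $x_k=-y_\ell$, the ratios formed with $x_k$ or $y_\ell$ fall into pairs $z\in Z_0$, $-z\in Z_1$. (Exchange $x_k$ and $y_\ell$ in the numerator if one of them is there, and otherwise in the denominator.) This leaves $s$ entries of $Z_0$ and $t$ entries of $Z_1$ unpaired. A pair contributes $0$ to every power sum, so it may be deleted.

Now let a single paired entry vary freely. All the other pairs may still be deleted, leaving $HS_\lm$ in $s+1$ and $t+1$ variables, which is zero by \eqref{eq:hook}. Thus $HS_\lm$ vanishes at our point, together with its partial derivative in each paired entry. Only paired entries depend on $x_k$, so the chain rule finishes the proof.
\end{proof}

We can now prove \eqref{eq:main}.

\begin{thm}[Berele \cite{B}]\label{th:main}
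If $\lm$ is large, then
$$m_\lm=\Bigl\langle\prod_{z\in Z_1}(1+z)^{-1}HS_\lm(Z_0;Z_1),1\Bigr\rangle .$$
\end{thm}

\begin{proof}
If $k,\ell\ge1$, the partitions in $H(k,\ell)$ which are not typical are those with $\mu_k\le\ell-1$, and they make up $H(k-1,\ell-1)$. If $k\ell=0$ there are none. So Lemma~\ref{lem:typ} gives, for every $\lm$,
\begin{equation}\label{eq:all}
m_\lm=\sum_{j=0}^{\min(k,\ell)}m'_\lm(k-j,\ell-j).
\end{equation}
If $\lm$ is large, each term with $j\ge1$ has integrand zero by \eqref{eq:hook}. In the term $j=0$ the integrand is a Laurent polynomial by Lemma~\ref{lem:poly}. Its integral does not depend on the radii, and so this term is $\langle G_\lm,1\rangle$.
\end{proof}

\section{Examples}

Nothing in this section is used in the proof above.

\subsection{The case of $(k,\ell)=(2,1)$}

Take $n=2$, so that the only typical partition is $\mu=(1,1)$, with $\alpha$ and $\beta$ empty. For both $\sigma\in\mathfrak S_2$, partial fractions give
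$$F_\sigma=\operatorname{sgn}(\sigma)(x_1-x_2)+\frac{x_1^2}{x_2+y}-\frac{x_2^2}{x_1+y}.$$
In $F_\sigma^+$ every term coming from the two fractions has a negative power of some $x_i$, and in $F_\sigma^-$ every such term has a negative power of $y$. So the two series share only the monomials $x_1$ and $x_2$. The coefficient of $x_1$ is $\chi^{(1,1)}(\sigma)$, as Lemma~\ref{lem:coef} predicts.

It follows that $m'_{(2)}(2,1)=1$, whereas $m_{(2)}=2$. The partition $(2)$ is not large, and the difference is the term $m'_{(2)}(1,0)=1$ of \eqref{eq:all}.

\subsection{The case of $(k,\ell)=(3,1)$}\label{sec:31}

To apply the factorization theorem, \cite{B} asserts in Lemma~1.4 that for large $\lm$ and $\mu,\nu\in H(k,\ell)$, the coefficient $\gamma^\lm_{\mu,\nu}$ vanishes unless both $\mu$ and $\nu$ are typical. Consider $\lm=(5^6,1^4)$. It lies in $H(10,6)$ but in neither $H(5,4)$ nor $H(9,0)$, so it is large. For sets of variables with $|A|=2$, $|T|=3$ and $|U|=1$, Rosas's identity \cite{Ro} reads
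$$HS_\lm(AT;AU)=\sum_{\mu,\nu}\gamma^\lm_{\mu,\nu}S_\mu(A)HS_\nu(T;U).$$
The left side is a sum of polynomials with non-negative coefficients, one of which is $S_{(5^6)}(AT)S_{(4)}(AU)\ne0$. Hence $\gamma^\lm_{\mu,\nu}\ne0$ for some $\nu\in H(3,1)$ and some $\mu$ with at most two rows. Such a $\mu$ lies in $H(3,1)$ and is not typical.

Thus the argument of \cite{B} does not cover this $\lm$, although by Theorem~\ref{th:main} its conclusion holds exactly as stated.

\end{document}
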